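\documentclass[oneside,final,11pt]{amsart}

\newcommand{\dd}{\mathrm d}
\newcommand{\EP}{$c_0$EP}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title[Extending $c_0$-valued operators on compact lines]{A short proof of an extension theorem for $\mathbf{c_0}$-valued operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Correa and Tausk proved that, when a compact line $K$ is mapped continuously onto a countable compact Hausdorff space $L$,
each bounded operator $T:C(L)\to c_0$ has an extension to $C(K)$ of norm at most $(2+\varepsilon)\Vert T\Vert$.
We give a short elementary proof, in which one compactness argument replaces transfinite induction and the extension is given by a formula.
The proof yields the optimal bound $2\Vert T\Vert$.
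\end{abstract}

\maketitle

\section{Introduction}

In this article we give a short proof of a theorem of Correa and Tausk on the extension of $c_0$-valued operators.
Following \cite{CT}, a closed subspace $Y$ of a Banach space $X$ is said to have the {\em $c_0$-extension property\/} (\EP) in $X$
when each bounded operator $T:Y\to c_0$ is the restriction of a bounded operator $T':X\to c_0$. One speaks of the $\lambda$-\EP\ when
$T'$ can always be found with $\Vert T'\Vert\le\lambda\Vert T\Vert$. Sobczyk's theorem \cite{Sobczyk} gives the $2$-\EP\ whenever $X$ is separable.

The spaces considered here are $X=C(K)$, where $K$ is a {\em compact line}, that is, a linearly ordered set whose order topology is compact.
A continuous map $\phi$ of $K$ onto a compact Hausdorff space $L$ determines the subalgebra $\phi^*C(L)=\{g\circ\phi:g\in C(L)\}$ of $C(K)$.
According to \cite[Theorem~3.1]{CT}, for countable $L$ this subalgebra has the $(2+\varepsilon)$-\EP\ in $C(K)$, for every $\varepsilon>0$.
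We prove this with $\varepsilon=0$ (Theorem~\ref{thm:main}). No smaller constant is possible, by \cite[Proposition~3.5]{CT}.

We know of two earlier arguments. The original one \cite{CT} represents $L$ as an ordinal segment and proceeds by transfinite induction.
At limit ordinals, infinitely many sequences of measures have to be glued together, and this is done using regular extension operators and the linear density
of the increasing functions in $C(K)$, both taken from \cite{Kubis}. The second one \cite[Theorem~2.4]{CTJFA} applies to every subspace of $C(K)$ with
separable dual, but gives the constant $8+\varepsilon$. It uses Sobczyk's theorem, the representation of measures by functions of bounded variation
and a transfinite derivation of Szlenk type. The later articles \cite{CTlines,RT} deal with increasing maps $\phi$.

None of these tools is needed below. The key result is Proposition~\ref{thm:key}, which is purely topological: the identity of $K$ can be approximated
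by maps $r:K\to K$ lying over continuous maps $\rho:L\to L$ with finite range. Because measures on $L$ are sums of point masses, we do not need $r$ to be continuous,
or even measurable. This freedom allows us to read off $\rho$ from a single finite cover of $L$, whatever the height of $L$, and to define $r$ by sliding each point
along $K$ until it reaches the appropriate fiber of $\phi$.

Some ingredients have precedents. The translation of the problem into the language of measures is that of \cite{CT}, and a diagonal choice like ours is made in
\cite[Lemma~3.11]{CT}. Moving mass along a compact line to a closed subset is the idea of \cite[Lemma~3.8]{CTJFA} and, in dual form, of the extension operators of
\cite[Lemma~4.2]{Kubis}. Our Lemma~\ref{thm:oscillation} is a standard form of uniform continuity, a variant of which appears in the proof of \cite[Lemma~3.1]{CTJFA}.
What we believe to be new is Lemma~\ref{thm:slide} and its use in formula \eqref{eq:formula}. The removal of $\varepsilon$ is a separate and minor point,
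settled by one convex combination.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from Proposition~\ref{thm:key}, and we
prove the latter in Subsection~\ref{sub:lemmas}.

\section{The $c_0$-extension property in terms of measures}\label{sec:prelim}

Banach spaces are real, and compact spaces are Hausdorff and nonempty. For a compact space $Z$, the dual of $C(Z)$ is the space $M(Z)$ of
finite signed regular Borel measures with the total variation norm, and $\delta_z$ is the unit mass at $z\in Z$.
Bounded operators $T:C(Z)\to c_0$ correspond to weak*-null sequences $(\mu_n)_{n\ge1}$ in $M(Z)$, and $\Vert T\Vert=\sup_n\Vert\mu_n\Vert$.

Let $\phi:K\to L$ be a continuous surjection of compact spaces. The adjoint of the isometric embedding $\phi^*:g\mapsto g\circ\phi$ is the
push-forward $\phi_*:M(K)\to M(L)$. Therefore $\phi^*C(L)$ has the $2$-\EP\ in $C(K)$ precisely when the following holds:
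\begin{itemize}
\item[($*$)] for each weak*-null sequence $(\mu_n)_{n\ge1}$ in the closed unit ball of $M(L)$, there is a weak*-null sequence $(\tilde\mu_n)_{n\ge1}$ in $M(K)$
with $\phi_*\tilde\mu_n=\mu_n$ and $\Vert\tilde\mu_n\Vert\le2$, for all $n$.
\end{itemize}

If $L$ is countable, a measure $\mu\in M(L)$ can be pushed forward by an {\em arbitrary\/} map $h$ from $L$ to a compact space $Z$:
\[h_*\mu=\sum_{y\in L}\mu(\{y\})\,\delta_{h(y)}\in M(Z).\]
The series converges absolutely and $\Vert h_*\mu\Vert\le\Vert\mu\Vert$. When $Z=K$, we have $\phi_*(h_*\mu)=(\phi\circ h)_*\mu$.
We recall also that the clopen subsets of a countable compact space form a base, since a Urysohn function on such a space omits some value in $\left]0,1\right[$.

\section{Main result}\label{sec:main}

\begin{teo}\label{thm:main}
If $\phi:K\to L$ is a continuous map of a compact line $K$ onto a countable compact Hausdorff space $L$, then $\phi^*C(L)$ has the $2$-\EP\ in $C(K)$.
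\end{teo}

The order of $K$ enters the proof only through the next statement, which is established in Subsection~\ref{sub:lemmas}.

\begin{prop}\label{thm:key}
For $\phi:K\to L$ as in Theorem~\ref{thm:main}, there are continuous maps $\rho_k:L\to L$ with finite range and (possibly discontinuous) maps
$r_k:K\to K$, $k\ge1$, such that:
\begin{itemize}
\item[(a)] $\phi\circ r_k=\rho_k\circ\phi$, for all $k$;
\item[(b)] $\Vert f-f\circ r_k\Vert_\infty\to0$, for all $f\in C(K)$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify ($*$). Let $(\mu_n)_{n\ge1}$ be weak*-null in $M(L)$, with $\Vert\mu_n\Vert\le1$. For fixed $k$, the map $\rho_k$ has finitely many nonempty fibers, all
of them clopen, so that:
\[\Vert(\rho_k)_*\mu_n\Vert=\sum_{x\in\rho_k[L]}\big\vert\mu_n\big(\rho_k^{-1}(x)\big)\big\vert\longrightarrow0,\quad\text{as $n\to\infty$}.\]
Choose $N_1<N_2<\cdots$ such that this norm is at most $\frac1k$ for $n\ge N_k$. Put $k(n)=k$ for $N_k\le n<N_{k+1}$, and $k(n)=1$ for $n<N_1$.
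Then $k(n)\to\infty$ and $\eta_n=\Vert(\rho_{k(n)})_*\mu_n\Vert\to0$.

Take any right inverse $s:L\to K$ of $\phi$ and define:
\begin{equation}\label{eq:formula}
\nu_n=s_*\mu_n-(r_{k(n)}\circ s)_*\mu_n+s_*\big((\rho_{k(n)})_*\mu_n\big).
\end{equation}
By (a), $\phi\circ r_{k(n)}\circ s=\rho_{k(n)}$. Hence the last two terms cancel when $\phi_*$ is applied, and $\phi_*\nu_n=\mu_n$.
For $f\in C(K)$, grouping the first two terms instead and using (b), we get:
\[\Big\vert\int_Kf\,\dd\nu_n\Big\vert\le\Vert f-f\circ r_{k(n)}\Vert_\infty+\eta_n\Vert f\Vert_\infty\longrightarrow0.\]
Thus $(\nu_n)_{n\ge1}$ is weak*-null. Finally, $\Vert\nu_n\Vert\le2+\eta_n$ and $\Vert s_*\mu_n\Vert\le1$, so the convex combinations
\[\tilde\mu_n=\frac{\nu_n+\eta_n\,s_*\mu_n}{1+\eta_n}\]
have norm at most $2$. They still satisfy $\phi_*\tilde\mu_n=\mu_n$, and they form a weak*-null sequence because $\eta_n\to0$.
\end{proof}

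In \cite[Remark~3.6]{CT}, the original theorem is extended to spaces $L$ that are scattered and hereditarily paracompact. This can be recovered from the
countable case, and paracompactness turns out to be unnecessary. For this corollary only, we quote two classical facts: each finite regular Borel measure on
a scattered compact space is concentrated on a countable set \cite{Rudin}, and each separable linearly ordered topological space is hereditarily Lindel\"of \cite{LB}.

\begin{cor}
Theorem~\ref{thm:main} remains true if the compact Hausdorff space $L$ is only assumed to be scattered.
\end{cor}
\begin{proof}
Given $(\mu_n)_{n\ge1}$ as in ($*$), choose a nonempty countable set $S\subset K$ such that all the $\mu_n$ are concentrated on $\phi[S]$.
The closure $H$ of $S$ is a separable compact line, so $H$ and its image $L_0=\phi[H]$ are hereditarily Lindel\"of. Hence the union $U$ of all countable
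open subsets of $L_0$ is countable. We have $U=L_0$, for otherwise $L_0\setminus U$ would have an isolated point $x$, and $U\cup\{x\}$ would be countable and open in $L_0$.
By Tietze's theorem, $(\mu_n)_{n\ge1}$ is weak*-null in $M(L_0)$. Now apply Theorem~\ref{thm:main} to $\phi\vert_H:H\to L_0$ and regard the resulting
measures on $H$ as measures on $K$.
\end{proof}

\subsection{Two lemmas and the proof of Proposition~\ref{thm:key}}\label{sub:lemmas}
Let $\phi:K\to L$ be as in Theorem~\ref{thm:main}. For $p,q\in K$, we write $J(p,q)$ for the set of points visited on the way from $p$ to $q$ before arriving at $q$:
\[J(p,q)=\left[p,q\right[\ \text{ if $p\le q$},\qquad J(p,q)=\left]q,p\right]\ \text{ if $q<p$}.\]
In particular, $J(p,p)$ is empty.

\begin{lem}\label{thm:oscillation}
For $f\in C(K)$ and $\varepsilon>0$, there is a finite set $D\subset K$ such that $\vert f(p)-f(q)\vert\le\varepsilon$ whenever $J(p,q)\cap D=\emptyset$.
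\end{lem}
\begin{proof}
Cover $K$ by finitely many nonempty open convex sets on each of which the oscillation of $f$ is at most $\varepsilon$. Their closures are closed intervals on which the same bound holds.
Let $D$ consist of the endpoints of these intervals. Suppose that $J(p,q)\cap D=\emptyset$ and let $[a,b]$ be one of the intervals that contains $p$.
Then $q\in[a,b]$ as well, since $q>b$ would give $b\in J(p,q)$ and $q<a$ would give $a\in J(p,q)$.
\end{proof}

\begin{lem}\label{thm:slide}
For each finite set $A\subset L$, there are a continuous map $\rho:L\to L$ with finite range and a map $r:K\to K$ such that $\phi\circ r=\rho\circ\phi$ and
$J\big(p,r(p)\big)\cap\phi^{-1}[A]=\emptyset$, for all $p\in K$.
\end{lem}
\begin{proof}
For $x\in L$, let $W_x$ be the union of all open convex subsets of $K$ that meet $\phi^{-1}(x)$ and miss the closed set $\phi^{-1}[A\setminus\{x\}]$.
Then $W_x$ is open and contains $\phi^{-1}(x)$. The compact set $\phi[K\setminus W_x]$ therefore omits $x$, so $x$ has a clopen neighborhood $V_x$ with
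$\phi^{-1}[V_x]\subset W_x$. Take a finite subcover $V_{x_1},\ldots,V_{x_m}$ of $L$ and put $\rho(y)=x_i$, where $i$ is the least index with $y\in V_{x_i}$.
The map $\rho$ is continuous, because the sets $V_{x_i}$ are clopen.

Given $p\in K$, let $x=\rho\big(\phi(p)\big)$. Then $\phi(p)\in V_x$ and hence $p\in W_x$. So there is $q\in\phi^{-1}(x)$ such that the closed interval $I$ with
endpoints $p$ and $q$ misses $\phi^{-1}[A\setminus\{x\}]$. Let $r(p)$ be the point of the nonempty compact set $I\cap\phi^{-1}(x)$ that is nearest to $p$, that is,
its minimum if $p\le q$ and its maximum otherwise. Then $\phi\big(r(p)\big)=x=\rho\big(\phi(p)\big)$. Moreover, $J\big(p,r(p)\big)$ is contained in $I\setminus\phi^{-1}(x)$,
which misses $\phi^{-1}[A]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:key}]
Write $L$ as the union of finite sets $A_1\subset A_2\subset\cdots$ and let $\rho_k$, $r_k$ be given by Lemma~\ref{thm:slide} for $A=A_k$, so that (a) holds.
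Given $f\in C(K)$ and $\varepsilon>0$, take $D$ as in Lemma~\ref{thm:oscillation}. For all large $k$ we have $D\subset\phi^{-1}[A_k]$. For such $k$, every set
$J\big(p,r_k(p)\big)$ misses $D$, and so $\Vert f-f\circ r_k\Vert_\infty\le\varepsilon$. This gives (b).
\end{proof}

\begin{thebibliography}{9}

\bibitem{CT} C. Correa \& D. V. Tausk, On extensions of $c_0$-valued operators, {\em J. Math.\ Anal.\ Appl.} 405, 2013, pgs.\ 400--408.
Statements are numbered as in arXiv:1211.4830.

\bibitem{CTJFA} C. Correa \& D. V. Tausk, Compact lines and the Sobczyk property, {\em J. Funct.\ Anal.} 266, 2014.
Statements are numbered as in arXiv:1310.1950.

\bibitem{CTlines} C. Correa \& D. V. Tausk, On the $c_0$-extension property for compact lines, arXiv:1403.0605, 2014.

\bibitem{Kubis} W. Kubi\'s, Linearly ordered compacta and Banach spaces with a projectional resolution of the identity,
{\em Topology Appl.} 154, 2007, pgs.\ 749--757.

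\bibitem{LB} D. J. Lutzer \& H. R. Bennett, Separability, the countable chain condition and the Lindel\"of property in linearly orderable spaces,
{\em Proc.\ Amer.\ Math.\ Soc.} 23, 1969, pgs.\ 664--667.

\bibitem{RT} V. S. Ronchim \& D. V. Tausk, Extension of $c_0(I)$-valued operators on spaces of continuous functions on compact lines, arXiv:2111.10670, 2021.

\bibitem{Rudin} W. Rudin, Continuous functions on compact spaces without perfect subsets, {\em Proc.\ Amer.\ Math.\ Soc.} 8, 1957, pgs.\ 39--42.

\bibitem{Sobczyk} A. Sobczyk, Projection of the space $(m)$ on its subspace $(c_0)$, {\em Bull.\ Amer.\ Math.\ Soc.} 47, 1941, pgs.\ 938--947.

\end{thebibliography}

\end{document}
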